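\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dueto}[1]{\textup{\textbf{(#1) }}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Wasserman's conjecture for three trinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Erd\H{o}s and Szekeres showed that any two interior entries in a row of
  Pascal's triangle have a common factor. In 1997, D.~Wasserman conjectured
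  that the same is true of any $k$ multinomial coefficients
  \begin{equation*}
    \frac{N!}{n_1!\,n_2!\cdots n_k!},\qquad n_1+\cdots+n_k=N,\quad n_i\geq1,
  \end{equation*}
  with a common value of $N$. The first open case, $k=3$, was investigated by
  G.~Bergman. We prove the conjecture for $k=3$ and all large $N$, provided
  that none of the three coefficients equals $N(N-1)$. We then show that,
  assuming a quantitative form of Dickson's conjecture on prime pairs, this
  exception cannot be removed: Wasserman's conjecture fails for $k=3$ and
  infinitely many $N$.
\end{abstract}

\section{Introduction and main results}

By a decomposition of $N$ we mean a tuple $(n_1,\ldots,n_k)$ of positive
integers with sum $N$. In the terminology of \cite{bergman}, the number
$N!/(n_1!\cdots n_k!)$ is a proper $k$-nomial coefficient of weight $N$. It
counts ordered partitions of an $N$-element set into blocks of the given
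sizes, and it is the index of the corresponding Young subgroup of the
symmetric group. P.~Erd\H{o}s and G.~Szekeres \cite{es} proved that two proper
binomial coefficients of the same weight are never coprime. This paper deals
with the following proposed generalization, which is recorded in
\cite[p.~131]{guy} and \cite{bergman}.

\begin{conjecture}
  \dueto{Wasserman}\label{conj:w}Let $k\geq2$. Any $k$ proper $k$-nomial
  coefficients of the same weight have a common divisor greater than $1$.
\end{conjecture}

We consider the case $k=3$. Let us call three decompositions of $N$, each with
three parts, a \emph{coprime triple} of weight $N$ if their trinomial
coefficients have greatest common divisor $1$. The closest earlier work is due
to G.~Bergman, who found the following restrictions.

\begin{theorem}
  \dueto{Bergman, \cite{bergman}}\label{thm:b}Let $N-h$ be the largest of the
  nine parts of a coprime triple of weight $N$. Then $N\geq785$, and either
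  $h=2$ or $h\geq11$. If $h=2$, then $N\geq1726$ and $N-1$ has at least three
  distinct prime factors.
\end{theorem}

Note that $h=2$ means that the triple contains $(N-2,1,1)$, whose trinomial
coefficient is $N(N-1)$. For $h>2$, the method of \cite{bergman} uses only the
primes dividing $N(N-1)(N-2)$, and Bergman raises the problem of exploiting
the factors $N-3,\ldots,N-h+1$ as well. By doing so, we eliminate the second
alternative in Theorem~\ref{thm:b} for all large weights.

\begin{theorem}
  \label{thm:true}If $N$ is sufficiently large, then every coprime triple of
  weight $N$ contains the decomposition $(N-2,1,1)$. Equivalently, any three
  proper trinomial coefficients of weight $N$, all different from $N(N-1)$,
  have a common divisor greater than $1$.
\end{theorem}

One might expect the remaining case to be excluded by a more careful study of
digits. Our main result shows that this would contradict the expected
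behaviour of prime pairs. The assumption we need is Dickson's conjecture
\cite{dickson} for two linear forms, together with a mild bound for the first
solution.

\begin{hypothesis}
  \label{hyp}Let $\eta>0$, and let $B$ be sufficiently large in terms of
  $\eta$. If $a,b,a',b'\leq B$ are positive integers such that $a,a'$ are even
  and $\gcd(a,b)=\gcd(a',b')=1$, then $an+b$ and $a'n+b'$ are both prime for
  some integer $n$ with $1\leq n\leq B^{\eta}$.
\end{hypothesis}

The two forms are allowed to coincide. In that case, Hypothesis~\ref{hyp} is a
version of Chowla's conjecture \cite{chowla} that the least prime in a reduced
residue class modulo $a$ is $O(a^{1+\eta})$. In general, the usual heuristics
predict the much stronger statement that $n$ can be bounded by a power of
$\log B$.

\begin{theorem}
  \label{thm:false}Assume Hypothesis~\ref{hyp}. Then there are coprime triples
  of weight $N$ for infinitely many $N$, so that Conjecture~\ref{conj:w} is
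  false for $k=3$. Moreover, these weights can be chosen such that
  \begin{equation}
    N=2pu,\qquad N-1=q_1q_2z, \label{eq:shape}
  \end{equation}
  where $p,u,q_1,q_2,z$ are odd primes.
\end{theorem}

We stress that Theorem~\ref{thm:true} is unconditional while
Theorem~\ref{thm:false} is not. We do not have an unconditional counterexample
to Conjecture~\ref{conj:w}. The hypothesis is needed only to make the five
numbers in \eqref{eq:shape} prime.

\begin{example}
  By Kummer's theorem, three decompositions form a coprime triple precisely
  if, for each prime $r$, one of them can be added up in base $r$ without
  carries. Consider $31=15+10+6$. For each of the primes $2,3,5$ dividing
  $30$, two of the parts are divisible by that prime, so that no carry occurs
  in the last digit. Bergman \cite{bergman} singles out this pattern of
  divisibility as one that his argument does not exclude, and it is the one
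  that we use for the primes $q_1,q_2,z$. The last digits are not enough,
  however. In base $5$, the parts are $30$, $20$ and $11$, and there is a carry
  in the next digit. Most of our work goes into controlling all the remaining
  digits in the bases $2$, $p$, $q_1$ and $q_2$ at the same time.
\end{example}

Both theorems are proved in Section~\ref{sec:proofs}. For
Theorem~\ref{thm:false}, we take $u$ to be a polynomial with small
coefficients in a large power of $2$, which avoids carries in base $2$. In the
bases $p,q_1,q_2$, the lowest digits are prescribed by a congruence and the
others by equidistribution. The standard facts that we need are collected in
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $\res{n}{Q}$ for the least nonnegative residue of $n$ modulo $Q$, and
$\{x\}$ for the fractional part of $x$. Kummer's theorem will be used in the
following form, which is immediate from $\nu_r(n!)=\sum_{j\geq1}\lfloor
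n/r^j\rfloor$.

\begin{theorem}
  \dueto{Kummer, \cite{kummer}}\label{thm:kummer}Let $r$ be a prime. For
  $0\leq e\leq n$, the valuation $\nu_r\binom{n}{e}$ is the number of $j\geq1$
  with $\res{e}{r^j}>\res{n}{r^j}$. The trinomial coefficient of a
  decomposition $(b_1,b_2,b_3)$ of $N$ is coprime to $r$ if and only if
  $\sum_t\res{b_t}{r^j}=\res{N}{r^j}$ for all $j\geq1$ or, equivalently,
  \begin{equation}
    \res{b_1}{r^j}+\res{b_2}{r^j}\leq\res{N}{r^j} \label{eq:nocarry}
  \end{equation}
  for all $j\geq1$.
\end{theorem}

In the latter case, we call the decomposition \emph{carry-free} in base $r$.
We also need Weyl's criterion \cite{weyl} in a finite form.

\begin{lemma}
  \label{lem:weyl}Let $\mathcal{B}\subseteq(\mathbb{R}/\mathbb{Z})^d$ have
  nonempty interior. There is $H\geq1$ such that a finite sequence
  $\theta_1,\ldots,\theta_n\in(\mathbb{R}/\mathbb{Z})^d$ has a term in
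  $\mathcal{B}$ whenever $|\sum_j e^{2\pi i\,h\cdot\theta_j}|\leq n/H$ for all
  nonzero $h\in\mathbb{Z}^d$ with $\|h\|_\infty\leq H$.
\end{lemma}

Indeed, it suffices to average, over the sequence, a real trigonometric
polynomial which has positive mean and is negative outside of $\mathcal{B}$.

Our construction is based on the following elements of
$\mathbb{Z}[\gamma,g_1,g_2][X]$. For $t\in\{1,2\}$, put
\begin{equation}
  p=X+\gamma,\qquad q_t=X^6(X+g_t)+1,\qquad
  \delta_t=\gamma^6(\gamma-g_t)-1, \label{eq:pq}
\end{equation}
so that $q_t\equiv-\delta_t$ modulo $p$. Further, let $y=\delta_1\delta_2$,
$M=q_1^3q_2^3$ and
\begin{equation*}
  A_0=2pM,\qquad A_1=\frac{2yp^2M}{q_1},\qquad A_2=\frac{2X^4yp^2M}{q_2}.
\end{equation*}
The last three polynomials have degrees $43$, $37$ and $41$ in $X$. Let
$\mathcal{F}$ be the family of those rational functions
\begin{equation*}
  A_t/r^j,\qquad t\in\{0,1,2\},\quad r\in\{p,q_1,q_2\},\quad j\geq1,
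\end{equation*}
which are not polynomials. Since the denominators are monic in $X$, every
integer linear combination $f$ of these functions has an expansion
\begin{equation*}
  f=\sum_n c_n(f)X^{-n},\qquad c_n(f)\in\mathbb{Z}[\gamma,g_1,g_2].
\end{equation*}
We denote by $\ord f$ the least $n$ with $c_n(f)\neq0$. Note that
$\ord f\geq-41$ for $f\in\mathcal{F}$. For a positive multiple $L$ of $7$, let
$\mathcal{F}_L$ consist of all $f\in\mathcal{F}$ with $\ord f\leq L$, except
for $A_2/p^{L+41}$.

\section{Proofs}\label{sec:proofs}

We prepare the proof of Theorem~\ref{thm:false} with several lemmas. The first
says that the linear independence of the functions in $\mathcal{F}_L$ can be
seen early in their expansions.

\begin{lemma}
  \label{lem:indep}There is an absolute integer constant $C\geq42$ with the
  following property. Let $L\geq C$ be a multiple of $7$, and let
  $R=\sum_{f\in\mathcal{F}_L}h_ff$ with integers $h_f$, not all zero. Then
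  there is $n\in\{1,\ldots,L\}$ such that $c_n(R)\neq0$, and such that
  $n\leq\ord f+C$ whenever $h_f\neq0$.
\end{lemma}

\begin{proof}
  By the degree of $f=A_t/r^j$ we mean its total degree in $X,\gamma,g_1,g_2$.
  This is $-\ord f$ if $t=0$, and $14-\ord f$ otherwise. Let $\bar f$ be the
  homogeneous function obtained by replacing $q_t$ with $X^6(X+g_t)$ and $y$
  with $\bar y=\gamma^{12}(\gamma-g_1)(\gamma-g_2)$. Let $e$ be the largest
  degree of any $f$ with $h_f\neq0$, and let $\bar R=\sum h_f\bar f$, the sum
  being over the functions of degree $e$. Then $c_n(\bar R)$ is the
  homogeneous part of $c_n(R)$ of degree $e+n$. Hence it is enough to find a
  suitable $n$ with $c_n(\bar R)\neq0$.

  For $t=0,1,2$, the degree of $A_t/q_s^j$ is $43-7j$, $51-7j$, $55-7j$,
  respectively. These are distinct modulo $7$, so that, for each
  $s\in\{1,2\}$, at most one function with $r=q_s$ has degree $e$. For this
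  function, the only nonzero pole of $\bar f$ is $X=-g_s$. For the functions
  of degree $e$ with $r=p$, the only nonzero pole of $\bar f$ is $X=-\gamma$,
  and it has multiplicity $42-e$, $49-e$, $53-e$, respectively. Consequently,
  no nontrivial combination $\bar R$ is a polynomial in $X$, and
  $c_n(\bar R)\neq0$ for some $n\geq1$.

  First, suppose that $e\geq0$. There are only finitely many functions of
  nonnegative degree, so $\bar R$ lies in one of finitely many fixed vector
  spaces of finite dimension over $\mathbb{Q}$. We can therefore take
  $n\leq I$ for an absolute constant $I\geq1$. The claim follows with
  $C=I+41$.

  Next, suppose that $e<0$, and let $s$ be the least order of a function
  occurring in $\bar R$. Then $1\leq s\leq14-e$. Since $\ord f\geq-e$ whenever
  $h_f\neq0$, it suffices to show that $c_s(\bar R)\neq0$, or that $s<L$ and
  $c_{s+1}(\bar R)\neq0$. The orders occurring in $\bar R$ differ by $0$ or
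  $14$, so only functions of order $s$ contribute to these two coefficients.
  Either all of them have $t=0$, or all of them have $t\in\{1,2\}$.

  The orders of the functions with $r\in\{q_1,q_2\}$ are not divisible by $7$.
  Since $A_2/p^{L+41}$ has been omitted, just one function contributes if
  $s=L$, and then $c_s(\bar R)\neq0$. In general, each contributing function
  satisfies
  \begin{equation*}
    \bar f=\ell X^{-s}\left(1+\frac{e_0\gamma+e_1g_1+e_2g_2}{X}+\cdots\right),
  \end{equation*}
  where $\ell\in\{2,2\bar y\}$ does not depend on $f$, and where $e_0,e_1,e_2$
  are the exponents of $X+\gamma$, $X+g_1$, $X+g_2$ in $\bar f$. It remains to
  see that the vectors $(e_0,e_1,e_2)$ are affinely independent. If $t=0$,
  they are among
  \begin{equation*}
    (1-j,3,3),\qquad(1,3-k,3),\qquad(1,3,3-k)
  \end{equation*}
  for some $j,k\geq1$, and this is clear. Otherwise, they are among
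  $(2-j,2,3)$, $(-2-j,3,2)$ and one of the two pairs
  \begin{equation*}
    (2,2-k,3),\ (2,2,3-k)\qquad\text{or}\qquad(2,3-k,2),\ (2,3,2-k).
  \end{equation*}
  In an affine relation between these four vectors, the values of $e_1+e_2$
  show that the first two coefficients add up to zero, as do the last two. The
  values of $e_0$ then force the first two coefficients to vanish, and hence
  the last two vanish as well.
\end{proof}

We now fix some constants. Let $D=10C+200$, $K=150D$ and $L=7K+84$. Apply
Lemma~\ref{lem:weyl} to the box $\mathcal{B}$ with coordinates indexed by
$\mathcal{F}_L$, whose side at $A_t/r^j$ is $[0.6,0.9]$ if $t=0$, and
$[0.1,0.2]$ otherwise. For each of the finitely many nonzero $h$ with
$\|h\|_\infty\leq H$, let $R_h=\sum h_ff$, and let $n(h)$ be an index provided
by Lemma~\ref{lem:indep}.

The product of the polynomials $c_{n(h)}(R_h)$ is nonzero. Hence there are a
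power $b$ of $2$, a positive multiple $g_0$ of $b$ and a positive odd integer
$\gamma_0$ such that this product does not vanish at
$(\gamma,g_1,g_2)=(\gamma_0,g_0+b,g_0)$. Choose $\nu$ such that $2^\nu>b$ and
$2^\nu$ does not divide its value there.

In what follows, $m$ is a large integer, and all asymptotic notation refers to
$m\to\infty$. Put
\begin{equation*}
  T=2^m,\qquad w=\lfloor m/D\rfloor,\qquad W=2^w.
\end{equation*}
We specialize the variables to
\begin{equation*}
  X=T,\qquad\gamma=\gamma'+W^4+W^8,\qquad g_1=g+b,\qquad g_2=g,
\end{equation*}
where $\gamma'=\gamma_0+2^\nu n_1$ and $g=g_0+2^\nu(\lceil
W^{1/20}\rceil+n_2)$. Then $p$ is a linear form in $n_1$, and $q_1,q_2$ are
linear forms in $n_2$. Their leading coefficients are even powers-of-two
multiples of $1$, that is, of the form $2^i$ with $i\geq1$, and their constant
terms are odd. All coefficients are bounded by a fixed power of $W$. By
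Hypothesis~\ref{hyp}, we can choose $1\leq n_1,n_2\leq W^{1/20}$ such that
$p$, $q_1$ and $q_2$ are prime. From now on, $p,q_t,\delta_t,y,M,A_t$ denote
the resulting positive integers, and $f(T)$ denotes the value of
$f\in\mathcal{F}$. With $Y=yp$, we have
\begin{equation}
  p\sim T,\quad q_t\sim T^7,\quad g\asymp W^{1/20},\quad\gamma\sim W^8,\quad
  y\ll W^{112},\quad Y\leq T^{6/5}. \label{eq:sizes}
\end{equation}
Moreover, our choice of residue classes modulo $2^\nu$ ensures that
\begin{equation}
  W\nmid c_{n(h)}(R_h)\qquad\text{for }0<\|h\|_\infty\leq H.
  \label{eq:notdiv}
\end{equation}

Given a positive integer $u$, we define
\begin{equation}
  b_0=N=2pu,\qquad z=\frac{N-1}{q_1q_2},\qquad b_1=Yq_2z,\qquad
  b_2=T^4Yq_1z. \label{eq:b}
\end{equation}
Observe that increasing $u$ by $M$ increases $b_t$ by $A_t$. The next lemma
takes care of the digits which are not affected by this operation.

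\begin{lemma}
  \label{lem:low}There is a residue class $U$ modulo $M$ such that, for all
  positive $u\in U$, the number $z$ is an integer coprime to $2pq_1q_2$, and
  the following hold.
  \begin{enumerate}
    \item[\textup{(a)}] Inequality \eqref{eq:nocarry} is satisfied for
    $r^j\in\{p,q_1,q_1^2,q_2,q_2^2\}$.
    \item[\textup{(b)}] $\{N/q_1^3\}$ and $\{N/q_2^3\}$ are $3/4+o(1)$.
    \item[\textup{(c)}] $\{b_1/p^2\}$, $\{b_2/p^2\}$, $\{b_2/q_1^3\}$ and
    $\{b_1/q_2^3\}$ are $o(1)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\rho=T^4$ and $a=(T+g)/b$. Then $a$ is an integer,
  $q_1=bT^6(a+1)+1$ and $q_2=bT^6a+1$, so that
  \begin{equation}
    (a+1)q_2-aq_1=1. \label{eq:bezout}
  \end{equation}
  By \eqref{eq:sizes}, the primes $q_1,q_2$ do not divide $2Y$. Hence, for any
  integers $d_1,d_2$, the requirements that $z$ be an integer and that
  \begin{equation*}
    b_t\equiv1+d_tq_t\pmod{q_t^2},\qquad t\in\{1,2\},
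  \end{equation*}
  define a class $U$ modulo $M$. They imply that $z$ is coprime to $q_1q_2$,
  and $z$ is coprime to $2p$ because it divides $N-1$.

  We begin with the base $p$. Here, $N,b_1,b_2$ are all divisible by $p$,
  which gives (a). Since $q_1q_2z\equiv-1$, $q_t\equiv-\delta_t$ and
  $T\equiv-\gamma$ modulo $p$, we find that
  \begin{equation*}
    b_1/p\equiv\delta_2,\qquad b_2/p\equiv\gamma^4\delta_1\pmod{p}.
  \end{equation*}
  Both right-hand sides are positive and $o(p)$, which gives (c).

  For the base $q_1$, let $k=\lfloor3Y/4\rfloor$, and choose $d_1$ with
  $a\leq d_1<a+Y$ such that
  \begin{equation*}
    n=(1+d_1q_1+kq_1^2)/Y
  \end{equation*}
  is an integer. Then $(N-1)/q_1=b_1/Y\equiv n$ modulo $q_1^2$, and
  $n\sim3q_1^2/4$, which proves (b). By \eqref{eq:bezout}, the inverse of
  $q_2$ modulo $q_1^2$ is $(a+1)(1-aq_1)$. Therefore,
  \begin{equation*}
    b_2/q_1=\rho b_1/q_2\equiv\rho(a+1)\bigl(1+(d_1-a)q_1\bigr)\pmod{q_1^2}.
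  \end{equation*}
  The right-hand side is positive and $O(T^{31/5}q_1)=o(q_1^2)$, which proves
  (c). The last two digits of $b_1$, $b_2$ and $N$ in base $q_1$ are
  $(d_1,1)$, $(\rho(a+1),0)$ and $(n_0,1)$, where $n_0=\res{n}{q_1}$. As
  $Yn_0\equiv1$ modulo $q_1$, we have $n_0\geq q_1/Y\geq T^{29/5}$, whereas
  $d_1+\rho(a+1)\ll T^5$. This proves (a).

  For the base $q_2$, note that $q_2\equiv1$ modulo $\rho$. Choose $k\equiv a$
  modulo $\rho$ with $|k-3\rho Y/4|\leq\rho$, and then $d_2$ with $0\leq
  d_2<\rho Y$ such that
  \begin{equation*}
    n=(1+d_2q_2+kq_2^2)/(\rho Y)
  \end{equation*}
  is an integer. In particular, $\rho$ divides $d_2+a+1$. As before,
  $(N-1)/q_2\equiv n$ modulo $q_2^2$ and $n\sim3q_2^2/4$, which proves (b).
  The inverse of $q_1$ modulo $q_2^2$ is $-a(1+(a+1)q_2)$, so that
  \begin{equation*}
    \frac{b_1}{q_2}=\frac{b_2}{\rho q_1}\equiv
    a\,\frac{q_2^2-1-(d_2+a+1)q_2}{\rho}\pmod{q_2^2}.
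  \end{equation*}
  The right-hand side is a positive integer less than
  $aq_2^2/\rho=o(q_2^2)$, which proves (c). The last two digits of $b_1$,
  $b_2$ and $N$ in base $q_2$ are $(a(q_2-1)/\rho,0)$, $(d_2,1)$ and
  $(n_0,1)$, where $n_0=\res{n}{q_2}$. Write $\rho Yn_0=1+k'q_2$. Then
  $k'\geq0$ and $k'\equiv-1$ modulo $\rho$, so that $n_0\geq q_2/(2Y)\gg
  T^{29/5}$. Since $a(q_2-1)/\rho+d_2\ll T^{26/5}$, we obtain (a).
\end{proof}

\begin{lemma}
  \label{lem:sparse}Every residue class modulo $M$ contains an odd integer
  $\sum_{i=0}^{L-1}e_iT^i$ with $0\leq e_i<W$.
\end{lemma}

\begin{proof}
  By the choice of $K$, we have $g_t^K>q_t$. Hence every residue modulo $q_t$
  can be written as $T^{6K}\sum_{i<K}a_ig_t^i$ with $0\leq a_i<g_t$. Since
  $T^6g_t\equiv-T^7-1$ modulo $q_t$, this residue is also represented by
  \begin{equation}
    \sum_{i<K}a_i(-T^7-1)^iT^{6(K-i)}, \label{eq:rep}
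  \end{equation}
  which is a polynomial in $T$ of degree at most $7K$ with coefficients
  $O(g)$.

  Write $M=r_1\cdots r_6$ with $r_i\in\{q_1,q_2\}$. Every residue modulo $M$
  is represented by $s_1+r_1s_2+\cdots+r_1\cdots r_5s_6$, where $s_i$ is of
  the form \eqref{eq:rep} for the modulus $r_i$. Expanding by \eqref{eq:pq},
  we obtain a polynomial in $T$ of degree at most $7K+35$ with coefficients
  $O(g^6)$. As a polynomial in $T$, the number $M$ has nonnegative
  coefficients $O(g^6)$ and constant term $1$. We can therefore make all
  coefficients nonnegative by adding $O(g^6)$ copies of
  $M(1+T+\cdots+T^{7K+35})$. If the result is even, we add $M$ once more. The
  degree is now at most $7K+77<L$, and the coefficients are $O(g^{12})=o(W)$.
\end{proof}

Let $u_0$ be such a representative of the class $U$. We only consider the
integers
\begin{equation}
  u=u_0+M\left(2x+\sum_{i=1}^{L}v_i\frac{T^i}{W}\right),\qquad
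  0\leq x\leq W^{1/2},\quad0\leq v_i<W. \label{eq:u}
\end{equation}
All of them are odd and belong to $U$.

\begin{lemma}
  \label{lem:binary}For every $u$ of the form \eqref{eq:u}, the decomposition
  \begin{equation}
    N=2u(T+\gamma')+2uW^4+2uW^8 \label{eq:second}
  \end{equation}
  is carry-free in base $2$.
\end{lemma}

\begin{proof}
  Expanding \eqref{eq:u} gives $Wu=\sum_ie_iT^i$ with $0\leq e_i<W^3$. The
  corresponding coefficients of $Wu(T+\gamma')$ are $e_{i-1}+\gamma'e_i<W^4$.
  Hence the nonzero binary digits of $Wu(T+\gamma')$, $Wu\cdot W^4$ and
  $Wu\cdot W^8$ are in positions which, modulo $m$, lie in $[0,4w)$,
  $[4w,7w)$ and $[8w,11w)$, respectively. Since $11w\leq m$, no position is
  used twice. Multiplication by $2/W$ merely shifts all positions.
\end{proof}

\begin{lemma}
  \label{lem:high}There are integers $v_1,\ldots,v_L\in[0,W)$ such that, for
  every integer $x\in[0,W^{1/2}]$, the numbers defined by \eqref{eq:b} and
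  \eqref{eq:u} satisfy \eqref{eq:nocarry} for all $r\in\{p,q_1,q_2\}$ and all
  $j\geq1$.
\end{lemma}

\begin{proof}
  With our values of $\gamma,g_1,g_2$, the polynomials $X+\gamma$ and
  $X^6(X+g_t)+1$ have all their roots in the disc of radius $\gamma$. By
  Cauchy's estimate, $c_k(f)=O(y(2\gamma)^{k-\ord f})$ for
  $f\in\mathcal{F}_L$ and all $k\geq\ord f$. Since
  $y\gamma^{C+1}\ll W^{8C+120}\leq T/W$, it follows that
  \begin{equation}
    T^nf(T)=\sum_{k\leq n}c_k(f)T^{n-k}+O(1/W)\qquad
    \text{for }n\leq\ord f+C. \label{eq:tail}
  \end{equation}

  Take $x=0$ at first. As a function of $v=(v_1,\ldots,v_L)$, let
  $\theta(v)$ be the point whose coordinate at $f=A_t/r^j\in\mathcal{F}_L$ is
  $b_t/r^j$ modulo $1$. For $0<\|h\|_\infty\leq H$, we have
  \begin{equation*}
    h\cdot\theta(v)\equiv h\cdot\theta(0)+\sum_{i=1}^Lv_i\frac{T^iR_h(T)}{W}
    \pmod{1}.
  \end{equation*}
  By \eqref{eq:tail}, the coefficient of $v_{n(h)}$ is
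  $c_{n(h)}(R_h)/W+O(W^{-2})$ modulo $1$. In view of \eqref{eq:notdiv}, the
  sum of $e^{2\pi i\,h\cdot\theta(v)}$ over $0\leq v_{n(h)}<W$ is $O(1)$,
  whatever the other coordinates of $v$ are. Lemma~\ref{lem:weyl} therefore
  provides $v$ with $\theta(v)\in\mathcal{B}$.

  We fix this $v$ and let $x$ vary. By \eqref{eq:tail} with $n=0$, each $f(T)$
  is within $O(1/W)$ of an integer, so that the coordinates move by only
  $O(W^{-1/2})$. Thus, for $A_t/r^j\in\mathcal{F}_L$, the fractional part
  $\{b_t/r^j\}$ stays within $o(1)$ of $[0.6,0.9]$ if $t=0$, and within $o(1)$
  of $[0.1,0.2]$ otherwise.

  Since $u\ll T^{L+42}$, we also have $b_t/r^j\ll yT^{L-\ord f}$, uniformly
  for all $f=A_t/r^j\in\mathcal{F}$. This is $o(1)$ if $\ord f>L$. For the
  omitted function, we get
  \begin{equation*}
    \frac{b_2}{p^{L+41}}=\frac{b_1}{p^{L+37}}\cdot\frac{T^4q_1}{p^4q_2}
    =\frac{b_1}{p^{L+37}}+O(y\gamma/T)=\frac{b_1}{p^{L+37}}+o(1),
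  \end{equation*}
  so that its fractional part is within $o(1)$ of $[0.1,0.2]$ as well.

  Finally, $b_1+b_2=o(N)$ by \eqref{eq:sizes}, so \eqref{eq:nocarry} holds if
  $r^j>N$. Suppose that $r^j\leq N$, and that $r^j$ is not covered by
  Lemma~\ref{lem:low}(a). The cases in which $A_t/r^j$ is a polynomial are
  then exactly those listed in parts (b) and (c) of that lemma. Together with
  the above, this shows that $\{N/r^j\}>1/2$, while $\{b_1/r^j\}$ and
  $\{b_2/r^j\}$ are less than $1/4$. Hence \eqref{eq:nocarry} holds.
\end{proof}

We can now assemble the coprime triples.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
  Let $v$ be as in Lemma~\ref{lem:high}. As functions of $x$, the numbers $u$
  and $z$ are linear forms
  \begin{equation*}
    u=u_1+2Mx,\qquad z=z_1+4pq_1^2q_2^2x,
  \end{equation*}
  whose coefficients are positive and bounded by a fixed power of $W$. The
  integer $u_1$ is odd, and it is coprime to $M$ because $2pu_1\equiv1$ modulo
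  $q_1q_2$. The integer $z_1$ is coprime to $2pq_1q_2$ by
  Lemma~\ref{lem:low}. By Hypothesis~\ref{hyp}, there is $x$ with $1\leq x\leq
  W^{1/2}$ for which $u$ and $z$ are both prime. Then $N$ is of the form
  \eqref{eq:shape}. Since $u\geq2M$, we have $u^2>N$ and $z^2>N$.

  We claim that $(N-2,1,1)$, the decomposition \eqref{eq:second} and
  $(b_1,b_2,N-b_1-b_2)$ form a coprime triple. All parts are positive, because
  $b_1+b_2=o(N)$. The first trinomial coefficient is $N(N-1)$, so we only need
  to consider the primes $2,u,p,q_1,q_2,z$.

  The second decomposition is carry-free in base $2$ by
  Lemma~\ref{lem:binary}. It is carry-free in base $u$ since its parts are
  multiples of $u$ and $N<u^2$. The third decomposition is carry-free in the
  bases $p,q_1,q_2$ by Lemma~\ref{lem:high}. It is carry-free in base $z$
  since $b_1,b_2$ are multiples of $z$ and $N<z^2$. This proves the claim. As
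  $N>2^m$ and $m$ may be arbitrarily large, we obtain infinitely many weights.
\end{proof}

\begin{remark}
  The bound on $n$ in Hypothesis~\ref{hyp} is essential for this argument.
  Lemmas~\ref{lem:binary} and \ref{lem:high} produce an arithmetic progression
  of weights $N$ along which the conditions in the bases $2,p,q_1,q_2$ all
  hold, but its length is only a small fixed power of $N$. Dickson's
  conjecture, in its original form, does not guarantee a prime pair in so
  short a range.
\end{remark}

We turn to Theorem~\ref{thm:true}, whose proof is unconditional and does not
use the notation above. For integers $0\leq E\leq n$, let
\begin{equation*}
  F_E(n)=\prod_{e=1}^{E}\binom{n}{e}.
\end{equation*}
Bergman \cite{bergman} compares the product of the three parts of a
decomposition with $N^3(N-1)^2(N-2)$. The following lemma extends his idea,
which corresponds to $E_1=E_2=E_3=1$.

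\begin{lemma}
  \label{lem:F}Let $(b_1,b_2,b_3)$ be a decomposition of $N$ which is
  carry-free in base $r$. If $0\leq E_t\leq b_t$ and $E_1+E_2+E_3=E$, then
  \begin{equation*}
    \nu_r(F_E(N))\leq\nu_r\bigl(F_{E_1}(b_1)F_{E_2}(b_2)F_{E_3}(b_3)\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:kummer}, $\nu_r(F_E(n))=\sum_Q\varphi_Q(E,\res{n}{Q})$,
  where $Q$ runs through $r,r^2,\ldots$ and
  \begin{equation*}
    \varphi_Q(E,s)=\lfloor E/Q\rfloor(Q-1-s)+\max(\res{E}{Q}-s,0).
  \end{equation*}
  Fix $Q$, and put $s_t=\res{b_t}{Q}$. By assumption, $s=s_1+s_2+s_3$ equals
  $\res{N}{Q}$. Write $\sum_t\res{E_t}{Q}=cQ+\res{E}{Q}$ with $c\geq0$. Then
  \begin{equation*}
    \sum_t\varphi_Q(E_t,s_t)\geq(\lfloor E/Q\rfloor-c)(Q-1-s)
    +\max(cQ+\res{E}{Q}-s,0).
  \end{equation*}
  The right-hand side equals $\varphi_Q(E,s)$ if $c=0$. If $c\geq1$, it is at
  least $\varphi_Q(E,s)$, because $cQ-s\geq c(Q-1-s)$.
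\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
  Consider a coprime triple whose largest part is $N-h$, and suppose that
  $h\geq3$. List the parts of each decomposition in increasing order. Denote
  by $\mathsf{A}=(i,j,N-h)$ a decomposition containing the largest part, and
  by $\mathsf{B}$, $\mathsf{C}$ the other two, with smallest parts $c\leq c'$.
  In each decomposition, the two smaller parts add up to at least $h$, so that
  the middle part is at least $\lceil h/2\rceil$. The largest prime not
  exceeding $N$ is at most $N-h$, since it would otherwise divide all three
  trinomial coefficients. By the prime number theorem, $N/h\to\infty$ as
  $N\to\infty$.

  Given $E\geq1$, assign to each of the three decompositions a triple
  $(E_1,E_2,E_3)$ as in Lemma~\ref{lem:F}. By that lemma,
  \begin{equation}
    F_E(N)\leq\prod F_{E_t}(b_t), \label{eq:nine}
  \end{equation}
  where the product is over all nine parts. Write $\tau(E)=E(E+1)/2$. Using
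  $(n/e)^e\leq\binom{n}{e}\leq(3n/e)^e$ for $1\leq e\leq n$, as well as
  $\sum_{e\leq E}e\log(3E/e)=O(E^2)$, we deduce that
  \begin{equation}
    \tau(E)\log\frac{N}{E}\leq\sum\tau(E_t)\log\frac{b_t}{E}+O(E^2),
    \label{eq:log}
  \end{equation}
  with an absolute implied constant. Parts $b_t\leq E$ may be dropped from the
  sum. We will also use the identity $\tau(\lfloor n/2\rfloor)+\tau(\lceil
  n/2\rceil)=\lfloor(n+1)^2/4\rfloor$. It shows that, if $c\leq E\leq h$, then
  the assignment
  \begin{equation}
    \bigl(c,\lfloor(E-c)/2\rfloor,\lceil(E-c)/2\rceil\bigr) \label{eq:small}
  \end{equation}
  makes $\mathsf{B}$ contribute at most $\lfloor E^2/4\rfloor\log(N/E)$ to the
  sum in \eqref{eq:log}.

  First, suppose that $c'<\lfloor h/3\rfloor$, and take $E=c'$. Assign
  $(E,0,0)$ to $\mathsf{C}$, the triple \eqref{eq:small} to $\mathsf{B}$, and
  $(0,\lceil E/2\rceil,\lfloor E/2\rfloor)$ to $\mathsf{A}$. Since $j\leq h$,
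  the contribution of $\mathsf{A}$ is at most
  \begin{equation*}
    \left\lfloor\frac{(E+1)^2}{4}\right\rfloor\log\frac{N}{E}
    -\frac{E^2}{8}\log\frac{N}{h}.
  \end{equation*}
  As $\lfloor E^2/4\rfloor+\lfloor(E+1)^2/4\rfloor=\tau(E)$, inequality
  \eqref{eq:log} gives $N/h=O(1)$, which is impossible for large $N$.

  Next, suppose that $c'\geq\lfloor h/3\rfloor$ and $h\geq5$, and take $E=h$.
  Assign $(i,j,0)$ to $\mathsf{A}$, so that its contribution may be dropped.
  To $\mathsf{C}$ assign the triple
  $(\lfloor h/3\rfloor,\lfloor(h+1)/3\rfloor,\lfloor(h+2)/3\rfloor)$, for
  which $\sum_t\tau(E_t)\leq(h+1)(h+2)/6$. Use the same triple for
  $\mathsf{B}$ if $c\geq\lfloor h/3\rfloor$, and \eqref{eq:small} otherwise.
  For $h\geq5$,
  \begin{equation*}
    \frac{(h+1)(h+2)}{6}+\max\left(\frac{(h+1)(h+2)}{6},\frac{h^2}{4}\right)
    \leq\frac{14}{15}\tau(h),
  \end{equation*}
  so that \eqref{eq:log} again gives $N/h=O(1)$.

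  Finally, for $h\in\{3,4\}$, we use \eqref{eq:nine} directly, with $E=h$ and
  the triple $(i,j,0)$ for $\mathsf{A}$. If $h=3$, then $F_i(i)F_j(j)=2$.
  Assigning $(1,1,1)$ to $\mathsf{B}$ and $\mathsf{C}$, we get $F_3(N)\leq
  2(N^3/27)^2$, contrary to $F_3(N)\sim N^6/12$. If $h=4$, then
  $F_i(i)F_j(j)\leq9$. Assign $(1,1,2)$ to $\mathsf{B}$ and $\mathsf{C}$, and
  note that $b_1b_2b_3^3\leq27N^5/3125$ by the inequality of arithmetic and
  geometric means. This gives $F_4(N)\leq9(27N^5/6250)^2$, contrary to
  $F_4(N)\sim N^{10}/288$. Hence $h=2$ for all sufficiently large $N$.
\end{proof}

\section{Conclusion}

For $k=3$ and large weights, Wasserman's conjecture holds unless one of the
coefficients is $N(N-1)$, and Hypothesis~\ref{hyp} implies that it fails
infinitely often in that remaining case. In particular, a proof of
Conjecture~\ref{conj:w} would disprove Hypothesis~\ref{hyp}.

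Since a coprime triple can be verified by a finite computation, a single
numerical example would refute the conjecture unconditionally. We have made no
attempt to optimize the constants, and the weights produced by our proof are
far too large for this purpose. It would be interesting to find the least
weight of a coprime triple, and to decide whether Theorem~\ref{thm:true} holds
for all $N$.

\end{document}
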